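\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=30truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\sub}{\tilde{\partial}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\numberwithin{equation}{section}

\title[Algebraic independence of PRCs]{Algebraic independence of prime-representing constants with slowly growing exponents}
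\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J85, 11J83, 11A41}
\keywords{prime-representing constants, Mills' constant, algebraic independence, Hausdorff dimension, Stepanov's method}

\begin{document}

\begin{abstract}
Let $\W(c_k)$ be the set of $A>1$ for which all the numbers $\lfloor A^{c_1\cdots c_k}\rfloor$ are prime. Saito and Takeda proved that any $r$ points of its left sub-boundary are algebraically independent if $c_{k+1}/(c_1\cdots c_k)^{r-1}$ is unbounded. We first remove this rate of growth for almost all sequences. If $c_k\to\infty$, however slowly, then the whole left sub-boundary is algebraically independent, unless $(c_k)$ lies in a set of Hausdorff dimension $0$. The same conclusion holds almost surely for unbounded i.i.d.\ integers $c_k\geq 3$, so it can hold with $c_1\cdots c_k\leq(3+\epsilon)^k$ for large $k$. Secondly, with no exceptional sequences, we lower the exponent $r-1$ to any number greater than $r-4/3$, provided that the $r$ points may be selected from a boundedly larger collection.
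\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

By an \textit{exponent sequence} we mean a sequence $(c_k)_{k\in\N}$ of integers such that $c_1\geq1$, $c_k\geq 2$ for $k\geq2$, and $c_k\geq3$ for infinitely many $k$. We put $C_k=c_1\cdots c_k$ and
\[
\W(c_k)=\{A>1\colon \lfloor A^{C_k}\rfloor\text{ is prime for all }k\in\N\}.
\]
The elements of this set are known as \textit{prime-representing constants} (PRCs). The subject goes back to Mills \cite{Mills}, who proved that $\W(3)\neq\emptyset$. The least element of $\W(3)$ is Mills' constant.

Building on a construction of Matom\"aki \cite{Matomaki}, Saito and Takeda \cite[Theorem~1.2]{ST} showed that $\W(c_k)$ is non-empty, perfect, and totally disconnected. The components of $\R\setminus\W(c_k)$ are therefore open intervals. Their upper endpoints form the \textit{left sub-boundary} $\sub_L\W(c_k)$, and their lower endpoints form the \textit{right sub-boundary} $\sub_R\W(c_k)$. These are disjoint, countably infinite subsets of $\W(c_k)$, and the first contains $\min\W(c_k)$. Their union is denoted by $\sub\W(c_k)$. Developing an idea of Alkauskas and Dubickas \cite{AD}, Saito and Takeda obtained the following result.

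\begin{theorem}[{\cite[Theorem~1.3]{ST}}]\label{T-ST}
Let $r\in\N$, and let $(c_k)$ be an exponent sequence with
\begin{equation}\label{E-ST}
\limsup_{k\to\infty}c_{k+1}C_k^{1-r}=\infty.
\end{equation}
If $A_1\in\sub\W(c_k)$, $A_2,\ldots,A_r\in\sub_L\W(c_k)$, and $A_1<\cdots<A_r$, then $A_1,\ldots,A_r$ are algebraically independent.
\end{theorem}

For a single number, much more is now known. Saito \cite{Saito1} proved that Mills' constant is irrational, and that $\min\W(c_k)$ is transcendental if $\limsup c_k\geq4$. He also deduced the transcendence of Mills' constant from the density hypothesis \cite{Saito2}. For $r\geq2$, we know of no weakening of \eqref{E-ST}. In particular, an infinite algebraically independent subset of $\sub\W(c_k)$ has been available only when $\log C_{k+1}/\log C_k$ is unbounded, as for $C_k=3^{k!}$.

We call a subset of $\sub\W(c_k)$ \textit{admissible} if at most one of its elements lies in $\sub_R\W(c_k)$. We say that $(c_k)$ has \textit{property} (I) if every admissible set is algebraically independent. Property (I) contains the conclusion of Theorem~\ref{T-ST} for all $r$ at once.

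\begin{question}\label{Q-main}
Does every unbounded exponent sequence have property \textup{(I)}?
\end{question}

We do not settle this question. Our first aim is to show that almost all such sequences have property (I), with no condition on the rate of growth. To measure sets of sequences, we identify $(c_k)$ with the continued fraction $[0;c_1,c_2,\ldots]$. By a theorem of Good \cite{Good}, the exponent sequences tending to infinity form a set of Hausdorff dimension $1/2$. Those satisfying \eqref{E-ST} for all $r$ correspond to Liouville numbers, so they form a set of dimension $0$. In the next theorem, it is the exceptions that have dimension $0$.

\begin{theorem}\label{T-dim}
The set of exponent sequences which tend to infinity and do not have property \textup{(I)} has Hausdorff dimension $0$.
\end{theorem}

\begin{theorem}\label{T-random}
Let $c_1,c_2,\ldots$ be independent random variables with values in $\{3,4,\ldots\}$. Suppose that one of the following holds:
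\begin{enumerate}
\item the $c_k$ have a common distribution, whose support is infinite;
\item each $c_k$ is uniformly distributed on a finite set $I_k$ of consecutive integers, and $\#I_k\to\infty$.
\end{enumerate}
Then $(c_k)$ has property \textup{(I)} almost surely.
\end{theorem}

\begin{corollary}\label{C-slow}
Let $\epsilon>0$, and let $b_k\geq3$ be integers tending to infinity. Each of the following conditions is satisfied by an exponent sequence for which $\sub_L\W(c_k)$ is algebraically independent:
\begin{enumerate}
\item $3^k\leq C_k\leq(3+\epsilon)^k$ for all large $k$;
\item $3\leq c_k\leq b_k$ for all $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take a distribution with infinite support for which $\log c_k$ has mean less than $\log(3+\epsilon)$. Then apply Theorem~\ref{T-random} and the strong law of large numbers. For (2), take $I_k=\{3,\ldots,b_k\}$.
\end{proof}

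\begin{remark}
Property (I) can fail for bounded sequences. Let $\xi$ be Mills' constant. Then $\xi^3\in\W(3)$, and $\xi^3\notin\Z$ because $\lfloor\xi^9\rfloor$ is prime. If $B\in\W(3)$ and $\lfloor\xi^3\rfloor\leq B<\xi^3$, then $B^{1/3}$ is an element of $\W(3)$ less than $\xi$, which is impossible. Hence both $\xi$ and $\xi^3$ belong to $\sub_L\W(3)$.
\end{remark}

If we ask for only half of the full transcendence degree, then the exceptional set is countable.

\begin{theorem}\label{T-countable}
For all but countably many exponent sequences tending to infinity, the following holds. For every $r\in\N$, any $r$ distinct elements of $\sub_L\W(c_k)$ generate a field of transcendence degree at least $r/2$.
\end{theorem}

Our second aim is to weaken \eqref{E-ST} with no exceptional sequences at all.

\begin{theorem}\label{T-all}
Let $r\geq1$ and $s\geq0$ be integers. Suppose that either $\delta=0$, or $r\geq2$ and $0<\delta<s/(3s+4)$. Let $(c_k)$ be an exponent sequence with
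\begin{equation}\label{E-new}
\limsup_{k\to\infty}c_{k+1}C_k^{1-r+\delta}=\infty.
\end{equation}
Then every admissible set with $r+s$ elements contains $r$ algebraically independent numbers.
\end{theorem}

The case $s=\delta=0$ contains Theorem~\ref{T-ST}, and the point of the right sub-boundary need no longer be the smallest one. As $s$ grows, every $\delta<1/3$ becomes available.

\begin{corollary}
Let $r\geq2$. Among any $r+1$ distinct elements of
\[
\sub_L\bigl(\{A>1\colon\lfloor A^{3^{r^k}}\rfloor\text{ is prime for all }k\in\N\}\bigr),
\]
there are $r$ algebraically independent numbers.
\end{corollary}

\begin{proof}
Here $c_{k+1}=C_k^{r-1}$, so \eqref{E-ST} fails. Theorem~\ref{T-all} applies with $s=1$ and $\delta=1/8$.
\end{proof}

\begin{notation}
We write $h$ for the absolute logarithmic Weil height. For vectors $x$ and $m$ we put $x^m=\prod_jx_j^{m_j}$. Products and quotients of vectors are taken coordinatewise. The length of a polynomial is the sum of the absolute values of its coefficients.
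\end{notation}

\section{Plan of the article and ideas of the proofs}

Each $A\in\sub\W(c_k)$ is very close to a radical $\alpha_k=q_k^{1/C_k}$ with $q_k\in\N$. We recall this in Section~\ref{S-sub}. Theorem~\ref{T-ST} is proved by substituting these radicals into a polynomial relation and applying Liouville's inequality in a field of degree up to $C_k^r$. This degree is the source of \eqref{E-ST}.

To prove Theorems~\ref{T-dim}, \ref{T-random}, and \ref{T-countable}, we eliminate the radicals. Suppose that the same relation holds for several sequences which share their first $k$ terms. For each of them we have $\alpha_{k+1}=\alpha_ky^{1/C_{k+1}}$, where $y$ is a rational number close to $1$, and $\alpha_k$ is common to all of them. Taking a determinant removes $\alpha_k$ and leaves a tiny linear form in rational powers of the numbers $y$. In Section~\ref{S-lower} we bound such forms from below, with no loss from the degree. The argument is related to Runge's method and to the theory of $G$-functions \cite{Bombieri}. It combines a dimension count, of the kind used in algebraicity criteria \cite{Bost}, with the differential algebra of Ax and Rosenlicht \cite{Ax,Rosenlicht}. In Section~\ref{S-generic} we conclude that a relation can survive only a few choices of $c_{k+1}$.

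Sections~\ref{S-monomial} and \ref{S-Stepanov} contain the proof of Theorem~\ref{T-all}. When there are spare numbers, we adapt Stepanov's method, as used for shifts of multiplicative subgroups of finite fields \cite{HBK,SV}. It yields two polynomials with many small derivatives at one point. We then estimate a resultant, as in Gel'fond's criterion with multiplicities \cite{LR}.

\section{Lemmas on the sub-boundary}\label{S-sub}

Let $(c_k)$ be an exponent sequence, $\theta=21/40$, and $\eta=(1-\theta)(\log2)/c_1$. For $A\in\sub\W(c_k)$ we write $p_k=\lfloor A^{C_k}\rfloor$ and define
\[
(\varepsilon(A),q_k(A))=
\begin{cases}
(1,p_k)&\text{if }A\in\sub_L\W(c_k),\\
(-1,p_k+1)&\text{if }A\in\sub_R\W(c_k).
\end{cases}
\]
Further, let $\alpha_k(A)=q_k^{1/C_k}$ and $y_k(A)=q_{k+1}/q_k^{c_{k+1}}$. We omit $A$ when it is clear.

\begin{lemma}\label{L-approx}
The sequence $(\alpha_k)$ converges monotonically to $A$, and $\alpha_k\geq2^{1/c_1}$. For all large $k$ with $c_{k+1}\geq3$, we have
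\begin{equation}\label{E-approx}
0<\varepsilon(y_k-1)\leq e^{-\eta C_{k+1}},\qquad 0<\varepsilon(A/\alpha_k-1)\leq2e^{-\eta C_{k+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Write $c=c_{k+1}$. By \cite[Lemma~4.5]{ST} and the primality of $p_{k+1}$,
\begin{equation}\label{E-chain}
p_k^{c}<p_{k+1}<(p_k+1)^{c}-1
\end{equation}
for all $k$. Hence $\varepsilon\alpha_k$ is strictly increasing. This gives the first assertion and the signs in \eqref{E-approx}. By \cite[Lemma~5.1]{ST}, we have $|p_{k+1}-q_k^c|\leq q_k^{\theta c}$ for all large $k$ with $c\geq3$. Therefore $|q_{k+1}-q_k^c|\leq q_k^{\theta c}$ and $|A^{C_{k+1}}-q_k^c|\leq2q_k^{\theta c}$. Now divide by $q_k^c\geq2^{C_{k+1}/c_1}$, and use $|w^{1/C_{k+1}}-1|\leq|w-1|$ for $w>0$.
\end{proof}

\begin{lemma}\label{L-greedy}
Suppose that $c_k\geq3$ for all large $k$. Then, for all large $k$, the number $p_{k+1}$ is the least prime greater than $q_k^{c_{k+1}}$ if $\varepsilon=1$, and the greatest prime less than $q_k^{c_{k+1}}$ if $\varepsilon=-1$.
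\end{lemma}

\begin{proof}
By \cite{BHP}, the interval $[x,x+x^\theta]$ contains a prime for all large $x$. Hence, for every large integer $p$ and every integer $c\geq3$, there is a prime strictly between $p^c$ and $(p+1)^c-1$.

Let $k$ be large, let $p'_{k+1}$ be the prime described in the lemma, and assume that $p'_{k+1}\neq p_{k+1}$. Since $(p_k+1)^{c_{k+1}}-1$ is composite, \eqref{E-chain} holds with $p'_{k+1}$ in place of $p_{k+1}$. We can therefore extend $p_1,\ldots,p_k,p'_{k+1}$ to a sequence $(p'_l)$ of primes satisfying \eqref{E-chain} at every step. Then $A'=\lim(p_l')^{1/C_l}$ satisfies $\lfloor A'^{C_l}\rfloor=p'_l$ for all $l$. Thus $A'\in\W(c_k)$ and $0<\varepsilon(A-A')\leq1/C_k$. For large $k$, this places $A'$ in the component of $\R\setminus\W(c_k)$ adjacent to $A$, a contradiction.
\end{proof}

\begin{lemma}\label{L-sign}
Let $q\in\N^r$, and let $\varepsilon_1,\ldots,\varepsilon_r\in\{\pm1\}$, with at most one equal to $-1$. Let $m\in\Z^r\setminus\{0\}$. Suppose that the $q_j$ with $\varepsilon_j=1$ are distinct primes, none of which divides the reduced numerator or denominator of $q^m$. Then $w^m\neq1$ for every $w\in\R_{>0}^r$ such that $\varepsilon_j(w_j-1)>0$ for all $j$.
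\end{lemma}

\begin{proof}
If $\varepsilon_j=1$ and $m_j\neq0$, then the prime $q_j$ must cancel in $q^m$. So there is an index $i$ with $\varepsilon_i=-1$, and $m_im_j<0$. It follows that all the non-zero numbers $m_j\log w_j$ have the same sign.
\end{proof}

The next lemma is due to Besicovitch and Mordell \cite{Besicovitch,Mordell}.

\begin{lemma}\label{L-radical}
Let $\gamma_1,\ldots,\gamma_M$ be positive real roots of rational numbers, with $\gamma_i/\gamma_j\notin\Q$ for $i\neq j$. Then they are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
If such a root $\gamma$ has degree $d>1$, then its norm is $\pm\gamma^d$. Its minimal polynomial is thus $X^d-\gamma^d$, and its trace is $0$. Now divide a linear relation by $\gamma_j$ and take the trace.
\end{proof}

\section{A lower bound for linear forms in rational powers}\label{S-lower}

\begin{proposition}\label{P-lower}
Let $n,M\in\N$ and $B\geq1$. There exists $K=K(n,M,B)$ such that the following holds for every $H\geq K$. Let $y,\lambda_1,\ldots,\lambda_M\in\Q^n$, and let $b_1,\ldots,b_M$ be non-zero integers. Suppose that
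\begin{enumerate}
\item $|y_i-1|\leq e^{-H}$ and $h(y_i)\leq BH$ for all $i$;
\item $|\lambda_{\mu i}|\leq1/K$, $h(\lambda_{\mu i})\leq H/K$, and $h(b_\mu)\leq H/K$ for all $\mu$ and $i$;
\item the real numbers $y^{\lambda_1},\ldots,y^{\lambda_M}$ are distinct.
\end{enumerate}
Then $\bigl|\sum_\mu b_\mu y^{\lambda_\mu}\bigr|\geq e^{-KH}$.
\end{proposition}

\begin{proof}
Assume that there is a counterexample for each $K\in\N$. Fix a non-principal ultrafilter on $\N$, and regard $H,y_i,\lambda_{\mu i},b_\mu$ as elements of the ultrapower ${}^*\R$. Then $H$ is infinite. Let
\[
F=\{a\in{}^*\Q\colon h(a)/H\text{ is infinitesimal}\}.
\]
This is a field. It contains the $b_\mu$ and the $\lambda_{\mu i}$, and the latter are infinitesimal.

Consider the ring of those $a\in{}^*\R$ with $|a|\leq e^{CH}$ for some $C\in\R$. On this ring put
\[
v(a)=\sup\{\rho\in\R\colon|a|\leq e^{-\rho H}\}\in\R\cup\{\infty\}.
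\]
Then $v(ab)=v(a)+v(b)$, $v(a+b)\geq\min(v(a),v(b))$, and $v=0$ on $F^\times$. Let $z_i=y_i-1$. We have $v(z_i)\geq1$ and $v(\sum b_\mu y^{\lambda_\mu})=\infty$. Clearing denominators shows that, for $f\in F[Z]=F[Z_1,\ldots,Z_n]$,
\begin{equation}\label{E-Liouville}
f(z)\neq0\quad\Longrightarrow\quad v(f(z))\leq nB\deg f.
\end{equation}

\textit{Step 1: a formal branch.} For $f\in F[[Z]]$, let $f_T$ be the sum of its terms of degree less than $T$. Define
\[
\mathfrak P=\{f\in F[[Z]]\colon v(f_T(z))\geq T\text{ for all }T\in\N\},\qquad
\mathfrak p=\{f\in F[Z]\colon f(z)=0\}.
\]
A polynomial $g$ with no terms of degree less than $T$ satisfies $v(g(z))\geq T$. Hence $\mathfrak P$ is a proper ideal containing $\mathfrak p$. For $f\notin\mathfrak P$, the value $v(f_T(z))$ is finite and constant for large $T$. Hence $\mathfrak P$ is prime.

Let $\mathfrak m=(Z_1,\ldots,Z_n)$ and $R=F[[Z]]/\mathfrak P$. Let $d$ be the transcendence degree of $\K=F(z)$ over $F$. Suppose that a polynomial $f$ of degree at most $E$ lies in $\mathfrak P+\mathfrak m^T$, where $T=\lfloor nBE\rfloor+1$. Then $v(f(z))\geq T$, so $f\in\mathfrak p$ by \eqref{E-Liouville}. Thus $F[z]$ embeds in $R$, and
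\[
\dim_FR/\mathfrak m^TR\geq\binom{E+d}{d}\qquad(E\in\N).
\]
By the Hilbert--Samuel theorem, $\dim R\geq d$. On the other hand, $F[[Z]]/\mathfrak pF[[Z]]$ is the completion of $F[z]$ at a maximal ideal, so it has dimension $d$. Therefore $\mathfrak P$ is a minimal prime over $\mathfrak pF[[Z]]$.

\textit{Step 2: derivations.} Let $\partial$ be an $F$-derivation of $\K$. After multiplying $\partial$ by an element of $\K^\times$, we may assume that $\partial z_i=s_i(z)$ with $s_i\in F[Z]$. The derivation $\sum s_i\,\partial/\partial Z_i$ of $F[[Z]]$ preserves $\mathfrak pF[[Z]]$. In a Noetherian $\Q$-algebra, a derivation preserving an ideal also preserves the minimal primes over it \cite[Theorem~1]{Seidenberg}. Hence $\partial$ extends to the fraction field of $R$.

Let $f_\mu\in R^\times$ be the class of the series $\prod_i(1+Z_i)^{\lambda_{\mu i}}$. Then
\[
\partial f_\mu/f_\mu=\sum_i\lambda_{\mu i}\,\partial y_i/y_i.
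\]
By Taylor's theorem, the truncation of this series below degree $T$, evaluated at $z$, differs from $y^{\lambda_\mu}$ by an element with $v\geq T$. Hence $\sum b_\mu f_\mu=0$.

Take a shortest non-trivial $\K$-linear relation among the $f_\mu$. After renumbering, it reads $f_1+g_2f_2+\cdots+g_lf_l=0$, where $l\geq2$ and $g_\mu\in\K^\times$. Apply $\partial$, and subtract $\partial f_1/f_1$ times the relation. The result is a shorter relation, so its coefficient of $f_2$ is $0$. Since $\partial$ was arbitrary, we obtain
\begin{equation}\label{E-dlog}
\frac{dg_2}{g_2}=\sum_i(\lambda_{1i}-\lambda_{2i})\frac{dy_i}{y_i}\qquad\text{in }\Omega_{\K/F}.
\end{equation}

\textit{Step 3: conclusion.} Write $\lambda_1-\lambda_2=\sum_j\kappa_jm_j$, where $m_j\in\Z^n$ and the $\kappa_j$ form a basis of the $\Q$-span of the coordinates of $\lambda_1-\lambda_2$. The $\kappa_j$ are infinitesimal, so they remain linearly independent over $\Q$ when $1$ is adjoined. We use the following fact \cite[Proposition~4]{Rosenlicht}: if $a_j\in F$ are linearly independent over $\Q$ and $\sum a_j\,du_j/u_j=0$ in $\Omega_{\K/F}$, then every $u_j$ is algebraic over $F$. By \eqref{E-dlog}, every $y^{m_j}$ is therefore algebraic over $F$.

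Now $v(y^{m_j}-1)\geq1$, while $v=0$ on $F^\times$. So the minimal polynomial of $y^{m_j}-1$ over $F$ has constant term $0$, that is, $y^{m_j}=1$. Consequently $y^{\lambda_1}=y^{\lambda_2}$, contrary to (3).
\end{proof}

\section{Proofs of Theorems~\ref{T-dim}, \ref{T-random}, and \ref{T-countable}}\label{S-generic}

We need to follow the same PRCs while the exponent sequence varies. A \textit{datum} $\dd$ consists of $r,k_0\in\N$, initial terms $c_1,\ldots,c_{k_0}$, signs $\varepsilon_1,\ldots,\varepsilon_r$ of which at most one is $-1$, and positive integers $Q_1,\ldots,Q_r$. There are countably many data. Let $\mathcal S(\dd)$ be the set of exponent sequences $c$ which begin with the given terms, satisfy $c_k\geq3$ for $k>k_0$, and admit $A_1,\ldots,A_r\in\sub\W(c_k)$ such that
\begin{itemize}
\item $\varepsilon(A_j)=\varepsilon_j$ and $q_{k_0}(A_j)=Q_j$ for all $j$;
\item for every $k\geq k_0$, the integers $q_k(A_1),\ldots,q_k(A_r)$ are distinct, and each $A_j$ satisfies \eqref{E-approx} and the conclusion of Lemma~\ref{L-greedy}.
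\end{itemize}
If $c_k\geq3$ for all large $k$, then every finite admissible set arises in this way from some datum.

For $c\in\mathcal S(\dd)$ and $k\geq k_0$, the integer $q_k(A_j)$ depends only on $\dd$ and $c_1,\ldots,c_k$. In particular, $A(c)=(A_1,\ldots,A_r)$ is well defined. Moreover, $A_j$ and $\alpha_k(A_j)$ lie in $[1,Q_j+1]$. For a given $k\geq k_0$, we attach to $c$ the vectors
\[
\alpha=(\alpha_k(A_j))_j,\qquad y=(y_k(A_j))_j,\qquad u=(y_j^{1/C_{k+1}})_j.
\]
Since $\alpha_ju_j=\alpha_{k+1}(A_j)$, we have
\begin{equation}\label{E-basic}
|y_j-1|\leq e^{-\eta C_{k+1}},\qquad h(y_j)=O(C_{k+1}),\qquad A_j=\alpha_ju_j+O(e^{-\eta C_{k+2}}),
\end{equation}
with constants depending only on $\dd$. For a non-zero $P\in\Z[X_1,\ldots,X_r]$, let
\[
\mathcal E(\dd,P)=\{c\in\mathcal S(\dd)\colon P(A(c))=0\}.
\]

\begin{proposition}\label{P-branch}
There exists $n=n(\dd,P)$ such that, for every $B\geq1$, the following holds with some $K=K(\dd,P,B)$. Let $k\geq K$ and $X\geq1$. Consider the sequences in $\mathcal E(\dd,P)$ which have prescribed first $k$ terms and satisfy
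\[
X\leq c_{k+1}\leq BX,\qquad c_{k+2}\geq K.
\]
On these sequences, $c_{k+1}$ takes fewer than $n$ values.
\end{proposition}

\begin{proof}
Implied constants depend only on $\dd$ and $P$. Let $\mathcal M$ be the set of exponent vectors occurring in $P$, let $b_m$ $(m\in\mathcal M)$ be the coefficients, and put $M=\#\mathcal M$. Let $n=(M\cdot M!)^2n_1$, where $n_1$ is large in terms of $\dd$ and $P$. Let $K\geq k_0$ be large in terms of $\dd$, $P$, and $B$. Assume that there are $n$ such sequences, with distinct $(k+1)$-th terms $a_1,\ldots,a_n$. They share $N=C_k\geq2^{K-1}$ and the vector $\alpha$. Let $y^{(i)}$ and $u_i$ be their vectors $y$ and $u$, and put $H=\eta XN$.

\textit{Step 1: elimination of $\alpha$.} By \eqref{E-basic},
\[
\sum_{m\in\mathcal M}b_m\alpha^mu_i^m=O(e^{-KH})\qquad(1\leq i\leq n).
\]
Here $|b_m\alpha^m|\geq1$ and $u_i^m=O(1)$. Hence every $M\times M$ minor of the matrix $(u_i^m)_{i,m}$ is $O(e^{-KH})$.

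Such a minor is a signed sum of $M!$ products of powers of $rM$ rational numbers $y^{(i)}_j$. These numbers are within $e^{-H}$ of $1$ and have height $O(BH)$. The exponents $m_j/(a_iN)$ are $O(1/N)$ and have height $O(\log(BXN))$. Collect the products which are equal as real numbers. If they do not all cancel, then Proposition~\ref{P-lower} bounds the minor from below by $e^{-K'H}$, where $K'=K'(\dd,P,B)$. This is impossible for large $K$. So they all cancel.

\textit{Step 2: a common monomial.} Let $\Z[\R_{>0}]$ be the group ring of the multiplicative group $\R_{>0}$, with basis elements $[\gamma]$. It is an integral domain, because the group is abelian and torsion-free. By Step~1, the matrix $([u_i^m])$ over this ring has rank less than $M$. Take a non-zero minor of the largest order. Border it with one more fixed column and with the $i$-th row, and expand along that row. We obtain
\[
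\sum_{m\in\mathcal M}\beta_m[u_i^m]=0\qquad(1\leq i\leq n).
\]
The $\beta_m\in\Z[\R_{>0}]$ are independent of $i$, they are not all zero, and each is supported on at most $M!$ elements.

For each $i$, some term of one summand must cancel against a term of another. So there are $m'\neq m''$ such that $u_i^{m'-m''}$ is the quotient of an element of the support of $\beta_{m''}$ by an element of the support of $\beta_{m'}$. There are at most $(M\cdot M!)^2$ possibilities. Hence there exist $m\in(\mathcal M-\mathcal M)\setminus\{0\}$ and $\gamma>0$ such that $u_i^m=\gamma$ for at least $n_1$ indices $i$.

\textit{Step 3: contradiction.} Let $g$ be the greatest common divisor of the corresponding $a_i$. Let $a$ be the largest of them, so that $a\geq n_1g$. We now work with the sequence for which $c_{k+1}=a$, and with its vector $y$. Each $\gamma^{a_iN}=(y^{(i)})^m$ is rational, so $\rho=\gamma^{gN}$ is rational. Since $\rho^{a/g}=y^m$, we have
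\[
h(\rho)=O(aN/n_1),\qquad|\rho-1|\leq|y^m-1|=O(e^{-\eta aN}).
\]
A rational number $\rho\neq1$ satisfies $|\rho-1|\geq e^{-h(\rho)}$. As $n_1$ and $N$ are large, we get $\rho=1$. Thus $y^m=1$, that is,
\[
\prod_jq_{k+1}(A_j)^{m_j}=\prod_jq_k(A_j)^{am_j}.
\]
Since $a\geq n_1$ is large, $q_{k+1}(A_j)\geq2^{aN/c_1}>q_k(A_l)$ for all $j$ and $l$. Lemma~\ref{L-sign} with $w=y$ now gives $y^m\neq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-dim}]
Every exceptional sequence lies in one of the countably many sets $\mathcal E(\dd,P)$. Fix one of these, and let $\sigma>0$. Take $n$ and $K$ from Proposition~\ref{P-branch} with $B=2$. Choose $K_1\geq K$ such that $n\sum_{i\geq0}(2^iK_1)^{-2\sigma}\leq1/2$.

Let $k_1\geq K$. Let $\mathcal F$ consist of the sequences in $\mathcal E(\dd,P)$ which have prescribed first $k_1$ terms and satisfy $c_k\geq K_1$ for all $k>k_1$. Countably many such sets cover the members of $\mathcal E(\dd,P)$ that tend to infinity. Given the first $k\geq k_1$ terms of a member of $\mathcal F$, the next term has fewer than $n$ possible values in each interval $[2^iK_1,2^{i+1}K_1]$. By induction,
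\[
\sum C_k^{-2\sigma}\leq2^{k_1-k},
\]
where the sum is over the initial segments of length $k$ of members of $\mathcal F$. The continued fractions beginning with $c_1,\ldots,c_k$ lie in an interval of length at most $C_k^{-2}$. Hence $\mathcal F$ has $\sigma$-dimensional Hausdorff measure $0$. Since $\sigma>0$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-random}]
It suffices to show that each $\mathcal E(\dd,P)$ is a null set. Call a finite word \textit{bad} if it is an initial segment of a member of this set. We claim that, for all large $k$ and all values of $c_1,\ldots,c_k$, the conditional probability that $(c_1,\ldots,c_{k+2})$ is not bad is at least a positive constant. The claim implies that the probability that $(c_1,\ldots,c_k)$ is bad tends to $0$, which proves the theorem.

In case (1), choose values $a_1<\cdots<a_n$ of positive probability. Take $K$ for $B=a_n$, and choose a value $a\geq K$ of positive probability. By Proposition~\ref{P-branch} with $X=1$, one of the words $(c_1,\ldots,c_k,a_i,a)$ is not bad. This proves the claim.

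In case (2), take $B=2$ and $X=\frac12\max I_{k+1}$. At least half of the elements of $I_{k+1}$ lie in $[X,2X]$. So the conditional probability is at least
\[
\left(\frac12-\frac{n}{\#I_{k+1}}\right)\left(1-\frac{K}{\#I_{k+2}}\right)\geq\frac14
\]
for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-countable}]
Fix a datum $\dd$ whose signs are all $1$. Fix also an algebraic subset $V$ of $(\C^\times)^r$ which is defined over $\Q$ and has dimension less than $r/2$. There are countably many such pairs. So it suffices to show that
\[
\mathcal E=\{c\in\mathcal S(\dd)\colon A(c)\in V,\ c_k\to\infty\}
\]
is countable. Since $\dim(V\times V)<r$, there is a non-zero $P\in\Z[X_1,\ldots,X_r]$ with $P(x/x')=0$ for all $x,x'\in V$.

Let $K$ be large in terms of $\dd$ and $P$. Suppose that $c,c'\in\mathcal E$ share their first $k\geq K$ terms, and that $c_{k+2},c'_{k+2}\geq K$. We claim that $c_{k+1}=c'_{k+1}$. Assume that $a=c_{k+1}<a'=c'_{k+1}$, and put $H=\eta aC_k$. Let $u$ and $u'$ be the vectors attached to $c$ and $c'$. By \eqref{E-basic},
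\begin{equation}\label{E-two}
P(u/u')=O(e^{-KH}).
\end{equation}

For each $j$, the primes involved in $u_j$ and $u'_j$ satisfy
\[
q_k(A_j)<q_{k+1}(A_j)<2q_k(A_j)^a<q_{k+1}(A'_j),
\]
where the last one is formed with $c'$. Let $m\in\Z^r\setminus\{0\}$. The largest prime $q_{k+1}(A_j)$ with $m_j\neq0$ cannot cancel in $u^m$, so $u^m\neq1$. The largest prime $q_{k+1}(A'_j)$ with $m_j\neq0$ shows in the same way that $(u/u')^m\neq1$.

Proposition~\ref{P-lower} therefore gives $|P(u)|\geq e^{-K_1H}$, where $K_1=K_1(\dd,P)$. If $a'\geq(K_1+1)a$, then $|u'_j-1|\leq e^{-(K_1+1)H}$, and this contradicts \eqref{E-two}. If $a'<(K_1+1)a$, then Proposition~\ref{P-lower} applies to the $2r$ numbers $y_j,y'_j$. It gives $|P(u/u')|\geq e^{-K_2H}$ with $K_2=K_2(\dd,P)$, which again contradicts \eqref{E-two}. This proves the claim.

By the claim, a word of length $k\geq K$ has at most one extension in $\mathcal E$ whose later terms are all at least $K$. Every member of $\mathcal E$ is such an extension, so $\mathcal E$ is countable.
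\end{proof}

\section{Independence of monomials}\label{S-monomial}

The next proposition proves Theorem~\ref{T-all} for $\delta=0$. It follows the method of \cite{ST}, with a different argument for non-vanishing.

\begin{proposition}\label{P-monomial}
Suppose that \eqref{E-ST} holds. Let $A_1,\ldots,A_n$ be distinct elements of an admissible set, and put $A=(A_1,\ldots,A_n)$. If $m_1,\ldots,m_r\in\Z^n$ are linearly independent, then $A^{m_1},\ldots,A^{m_r}$ are algebraically independent.
\end{proposition}

\begin{proof}
Assume that $P(A^{m_1},\ldots,A^{m_r})=0$ for a non-zero integer polynomial $P$. Let $k$ run through a sequence along which $C_{k+1}/C_k^r\to\infty$. Put $\alpha=(\alpha_k(A_j))_j$ and $q=(q_k(A_j))_j$. The number $\gamma=P(\alpha^{m_1},\ldots,\alpha^{m_r})$ has degree at most $C_k^r$ and bounded height. By Lemma~\ref{L-approx}, it is $O(e^{-\eta C_{k+1}})$. If $\gamma\neq0$, then Liouville's inequality gives $\log|\gamma|\geq-C_k^rh(\gamma)$. Hence $\gamma=0$ for large $k$.

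By Lemma~\ref{L-radical}, two of the monomials in $\gamma$ have a rational ratio. So there is a fixed $m\in\Z^n\setminus\{0\}$ with $\alpha^m\in\Q$ for infinitely many of our $k$. These rational numbers have bounded height, so infinitely many of them equal the same $\rho$. Letting $k\to\infty$, we get $A^m=\rho$. Thus $q^m=\rho^{C_k}$ and $(A/\alpha)^m=1$ for infinitely many $k$. For large $k$, the $q_j$ are distinct and exceed all the primes occurring in $\rho$. This contradicts Lemma~\ref{L-sign} with $w=A/\alpha$.
\end{proof}

\section{Proof of Theorem~\ref{T-all}}\label{S-Stepanov}

It remains to treat $r\geq2$ and $0<\delta<s/(3s+4)$. Put $t=r-1\geq1$ and $n=s+2\geq3$. Assume that an admissible set with $r+s$ elements generates a field $\K\subset\R$ of transcendence degree at most $t$. Name its elements $b_1,\ldots,b_{t-1},x_1,\ldots,x_n$, in such a way that only $x_n$ can lie in $\sub_R\W(c_k)$.

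By \eqref{E-new}, Proposition~\ref{P-monomial} applies with $t$ in place of $r$. Hence $(b,x^m)$ is a transcendence basis of $\K$ for each $m\in\Z^n\setminus\{0\}$. Let $\partial$ be the derivation of $\K$ over $\Q(b)$ with $\partial x_1=1$. Its constants are the elements algebraic over $\Q(b)$, so $x^m$ is non-constant for $m\neq0$.

\subsection{Sizes and parameters}
Let $\mathcal R_0=\Z[b,x_1]$, which is a polynomial ring. Choose a generator $\omega$ of $\K$ over $\Q(b,x_1)$ whose minimal polynomial $f$ lies in $\mathcal R_0[T]$. Choose a non-zero multiple $\Delta\in\mathcal R_0$ of the discriminant of $f$ such that $\mathcal R=\mathcal R_0[1/\Delta,\omega]$ contains every $x_j^{\pm1}$. Then $\partial\mathcal R\subseteq\mathcal R$. Implied constants below may depend on these choices, but not on $k$.

For $\sigma\geq1$, we say that $G\in\mathcal R$ has \textit{size} at most $\sigma$ if it is an integer polynomial in $b,x_1,1/\Delta,\omega$ of degree at most $\sigma$ and length at most $e^\sigma$. For such $G$, we have the following standard estimates.
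\begin{itemize}
\item We have $|G|\leq e^{O(\sigma)}$, and $\partial^\tau G$ has size $O(\sigma+\tau\log(\sigma+\tau))$.
\item The norm of $G$ to $\Q(b,x_1)$ is $\Nm G=GG^*$, where $G^*\in\mathcal R$ has size $O(\sigma)$.
\item For some $l=O(\sigma)$, the element $\Delta^l\Nm G$ lies in $\mathcal R_0$ and has degree $O(\sigma)$ and length $e^{O(\sigma)}$.
\end{itemize}

Let $k$ be large with $c_{k+1}\geq3$. Put
\begin{gather*}
N=C_k,\qquad U=\eta C_{k+1},\qquad E=\lfloor N^{1/(3n-2)}\rfloor,\\
M=E^n,\qquad L=EN,\qquad S=M^2\log N.
\end{gather*}
Since $n\geq3$ and $N\asymp E^{3n-2}$, we have
\begin{equation}\label{E-par}
S=o(N),\qquad N^{t-1}L\leq N^tS,\qquad N^{t-1}L^2/M=O(N^tS).
\end{equation}
Moreover, $N^tS\leq N^{r-s/(3s+4)}\log N$. By \eqref{E-new}, we may therefore let $k\to\infty$ along a sequence on which
\begin{equation}\label{E-U}
U/(N^tS)\to\infty.
\end{equation}

Write $q_j=q_k(x_j)$, $Y_j=x_j^N/q_j$, $\beta=(\alpha_k(b_i))_i$, and $\alpha=\alpha_k(x_1)$. Let
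\[
\mathcal M=\{0,\ldots,E-1\}^n,\qquad\mathcal M^+=\{0,\ldots,E\}^n.
\]
By Lemma~\ref{L-approx},
\begin{equation}\label{E-near}
(b,x_1)-(\beta,\alpha)=O(e^{-U}),\qquad Y^m-1=O(Le^{-U})\quad(m\in\mathcal M^+).
\end{equation}
The numbers $\beta_1^N,\ldots,\beta_{t-1}^N,q_1,q_2$ are distinct primes. By Lemma~\ref{L-radical}, their positive $N$-th roots generate a field of degree $N^{t+1}$. Hence all choices of complex $N$-th roots are conjugate, and we have the following fact.
\begin{enumerate}
\item[($*$)] If $\xi_1^N=q_1$ and $\xi_2^N=q_2$, then no non-zero rational polynomial of degree less than $N$ vanishes at $(\beta,\xi_1,\xi_2)$.
\end{enumerate}

\subsection{Auxiliary functions}
For $m\in\mathcal M^+$ and $0\leq\tau<M$, define $w_\tau(m)=x^{Nm}\partial^\tau(x^{-Nm})$. The recursion
\[
w_{\tau+1}(m)=\partial w_\tau(m)-Nw_\tau(m)\sum_jm_j\,\partial x_j/x_j
\]
shows that $w_\tau(m)$ has size $O(M\log N)$. So all $M\times M$ minors of the matrix $(w_\tau(m))$ have size $O(S)$. Let $W$ be the minor formed by the columns $m\in\mathcal M$.

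\begin{lemma}
We have $W\neq0$.
\end{lemma}

\begin{proof}
Otherwise the Wronskian of the $M$ functions $x^{-Nm}$ $(m\in\mathcal M)$ vanishes, so they are linearly dependent over the constants. Take a minimal dependent subfamily. Its members are units outside a fixed finite set $\Sigma$ of places of a fixed function field in one variable, of genus $g$ say. By the theorem of Brownawell and Masser \cite{BM}, the ratio of two members of such a family has degree at most $M^2(\#\Sigma+2g)$. But this ratio is the $N$-th power of a non-constant function, so its degree is at least $N$. This contradicts \eqref{E-par}.
\end{proof}

By Cramer's rule, for each $m'\in\mathcal M^+$ there are $B(m',m)\in\mathcal R$ of size $O(S)$ with
\begin{equation}\label{E-Cramer}
Ww_\tau(m')=\sum_{m\in\mathcal M}B(m',m)w_\tau(m)\qquad(0\leq\tau<M).
\end{equation}
Define
\[
G_{m'}=(q_1\cdots q_n)^E\Bigl(WY^{m'}-\sum_{m\in\mathcal M}B(m',m)Y^m\Bigr).
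\]
This is an element of $\mathcal R$ of size $O(L)$.

\begin{lemma}\label{L-aux}
The following statements hold:
\begin{enumerate}
\item $|\partial^\tau G_{m'}|\leq e^{-U+O(L)}$ for $0\leq\tau<M$;
\item for each $j$, the ideal of $\mathcal R\otimes\Q$ generated by the $G_{m'}$ contains $W^2(Y_j-1)^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $G_{m'}=\sum_mB_mY^m$ as in its definition, and put $F_m=B_mx^{Nm}$ and $g_m=x^{-Nm}$. By \eqref{E-Cramer}, $\sum_mF_m\partial^\tau g_m=0$ for $\tau<M$. Differentiating and using induction on $i$, we get $\sum_m\partial^iF_m\,\partial^jg_m=0$ whenever $i+j<M$. In particular, $\sum_mg_m\partial^\tau F_m=0$. Therefore
\[
\partial^\tau G_{m'}=\sum_mY^mg_m\partial^\tau F_m=\sum_m(Y^m-1)g_m\partial^\tau F_m.
\]
Each $g_m\partial^\tau F_m$ has size $O(L)$, so (1) follows from \eqref{E-near}.

(2) Put $\mathsf w(m)=\sum_{\tau<M}w_\tau(m)Z^\tau/\tau!\in\K[Z]/(Z^M)$. These elements have constant term $1$, and $\mathsf w(m+m')=\mathsf w(m)\mathsf w(m')$ by Leibniz's rule. Since $W\neq0$, those with $m\in\mathcal M$ form a basis. Let $\mathbf e_j$ be the $j$-th unit vector. By \eqref{E-Cramer}, the matrix
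\[
\mathsf T=\bigl(B(m+\mathbf e_j,m'')/W\bigr)_{m,m''\in\mathcal M}
\]
represents multiplication by $\mathsf w(\mathbf e_j)$. It is therefore unipotent, and $\det(Y_jI-\mathsf T)=(Y_j-1)^M$.

The transpose of $\mathsf T$ is $\mathsf P_0^{-1}\mathsf P_1$, where $\mathsf P_0=(w_\tau(m))$ and $\mathsf P_1=(w_\tau(m+\mathbf e_j))$, with $m\in\mathcal M$. Hence each minor of $\mathsf T$, of any order, is $\pm1/W$ times a maximal minor of $(\mathsf P_0\ \mathsf P_1)$. Each entry of the adjugate of $Y_jI-\mathsf T$ is a $\Z[Y_j]$-linear combination of $1$ and minors of $\mathsf T$. So $W\operatorname{adj}(Y_jI-\mathsf T)$ has entries in $\mathcal R\otimes\Q$. Apply this matrix to the identity
\[
W(Y_jI-\mathsf T)(Y^m)_{m\in\mathcal M}=(q_1\cdots q_n)^{-E}(G_{m+\mathbf e_j})_{m\in\mathcal M},
\]
and read off the coordinate $m=0$.
\end{proof}

\subsection{Two polynomials in one variable}
We denote by a bar the substitution $b\mapsto\beta$, $x_1\mapsto X$, where $X$ is an indeterminate. By \eqref{E-near}, $|\bar\Delta(\alpha)|$ is bounded away from $0$. Let $\Omega=\Delta^l\Nm W\in\mathcal R_0\setminus\{0\}$, of degree $O(S)$ and length $e^{O(S)}$. By ($*$) and \eqref{E-par}, $\bar\Omega(\alpha)\neq0$. This number is an algebraic integer of degree at most $N^t$, and its conjugates are bounded by $e^{O(S)}$. Hence
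\begin{equation}\label{E-Omega}
|\bar\Omega(\alpha)|\geq e^{-O(N^tS)}.
\end{equation}

\begin{lemma}\label{L-two}
There exist $\varphi,\psi\in\Z[\beta][X]$, both non-zero, such that
\begin{enumerate}
\item their degrees are $O(L)$, and all conjugates of their coefficients are bounded by $e^{O(L)}$;
\item their derivatives of order less than $M$ at $\alpha$ are bounded by $e^{-U+O(L)}$;
\item their monic greatest common divisor $D$ divides $\bar\Omega^2\bar\Delta^{\deg\varphi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve
\[
\Gamma=\{(X,T)\in\C^2\colon\bar f(X,T)=0,\ \bar\Delta(X)\neq0\}
\]
is an unramified, possibly disconnected, covering of $\{\bar\Delta\neq0\}$ with $\deg f$ sheets. Elements of $\mathcal R\otimes\Q$ specialize to regular functions on $\Gamma$, and the norm becomes the product over the sheets. Since $\bar\Omega\neq0$, the function $W$ has finite order at every point.

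A fixed non-zero polynomial relation holds among $b,x_1,x_2$, and it persists on $\Gamma$. By ($*$), the functions $Y_1-1$ and $Y_2-1$ thus have no common zero on $\Gamma$. Lemma~\ref{L-aux}(2) now gives $\min_{m'}\ord G_{m'}\leq2\ord W$ at each point of $\Gamma$.

List the $G_{m'}$ as $G_1,\ldots,G_J$, where $J=O(M)$, and put $G(\nu)=\sum_i\nu^iG_i$. At any given point of $\Gamma$, all but at most $J$ positive integers $\nu$ satisfy
\begin{equation}\label{E-ord}
\ord G(\nu)\leq2\ord W.
\end{equation}
For $\nu\leq N^3$, the size of $G(\nu)$ is $O(L)$. Put $\Phi_\nu=\Delta^{l'}\Nm G(\nu)\in\mathcal R_0$, with a suitable $l'=O(L)$. Then $\bar\Phi_\nu$ satisfies (1). By Leibniz's rule and Lemma~\ref{L-aux}(1), $|\partial^\tau\Phi_\nu|\leq e^{-U+O(L)}$ for $\tau<M$. By \eqref{E-near} and the mean value theorem, $\bar\Phi_\nu$ satisfies (2).

Choose $\nu\leq N^3$ such that \eqref{E-ord} holds at all points above $\alpha$, and put $\varphi=\bar\Phi_\nu\neq0$. Next choose $\nu'\leq N^3$ such that \eqref{E-ord} holds for $\nu'$ at all points above $\alpha$ and above the zeros of $\varphi$. This excludes only $O(LM)$ values. Put $\psi=\bar\Phi_{\nu'}\neq0$. If $\varphi(\xi)=0$ and $\bar\Delta(\xi)\neq0$, then summing \eqref{E-ord} over the sheets gives $\ord_\xi\psi\leq2\ord_\xi\bar\Omega$. This proves (3).
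\end{proof}

\subsection{The resultant}
Put $\varphi_1=\varphi/D$ and $\psi_1=\psi/D$, which are coprime polynomials over $\Q(\beta)$. Since $D$ is monic, Gauss's lemma shows that their coefficients are algebraic integers. For the same reason, the multiplicativity of the Mahler measure bounds all conjugates of these coefficients by $e^{O(L)}$. The resultant $R$ of $\varphi_1$ and $\psi_1$ is thus a non-zero algebraic integer of degree at most $N^{t-1}$, with conjugates bounded by $e^{O(L^2)}$. Hence
\begin{equation}\label{E-Rlower}
\log|R|\geq-O(N^{t-1}L^2).
\end{equation}

We now bound $|R|$ from above, working in the variable $Z=X-\alpha$. For a non-zero polynomial $g$, the product of $\min(1,|\xi-\alpha|)$ over its zeros $\xi$ equals $|g(\alpha)|$ divided by the Mahler measure of $g(\alpha+Z)$. Here and below, zeros are counted with multiplicity. Apply this to $\bar\Omega$ and $\bar\Delta$. By \eqref{E-par}, \eqref{E-Omega}, and Lemma~\ref{L-two}(3), there is $\Lambda\asymp N^tS$ such that
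\begin{equation}\label{E-D}
\prod_{D(\xi)=0}\min(1,|\xi-\alpha|)\geq e^{-\Lambda}.
\end{equation}
Write $D=D_0D_1$ with monic factors, where $D_0$ collects the zeros with $|\xi-\alpha|<e^{-2\Lambda/M}$. By \eqref{E-D}, we have $d_0=\deg D_0\leq M/2$ and $|D_1(\alpha)|\geq e^{-\Lambda}$. The expansion
\[
\frac1{D_1(\alpha+Z)}=\frac1{D_1(\alpha)}\prod_{D_1(\xi)=0}\Bigl(1-\frac Z{\xi-\alpha}\Bigr)^{-1}
\]
shows that the coefficients of $1,Z,\ldots,Z^{M-1}$ in $1/D_1$ are bounded by $2^{M+\deg D}e^{3\Lambda}$. Consider the polynomials
\[
D_0\varphi_1=\varphi/D_1,\qquad D_0\psi_1=\psi/D_1.
\]
All their coefficients in $Z$ are bounded by $e^{O(L)}$, again by the Mahler measure. By Lemma~\ref{L-two}(2) and \eqref{E-U}, their coefficients of $1,Z,\ldots,Z^{M-1}$ are bounded by $e^{-U/2}$.

The leading coefficient of $D_0\varphi_1$ is that of $\varphi$. Taking its norm, we see that its absolute value is at least $e^{-O(N^{t-1}L)}>e^{-U/2}$. Hence $\deg(D_0\varphi_1)\geq M$, and so $d=\deg\varphi_1+\deg\psi_1\geq M-d_0$.

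Up to sign, $R$ is the determinant of the coefficients of $1,Z,\ldots,Z^{d-1}$ in the $d$ polynomials
\[
Z^i\varphi_1\quad(0\leq i<\deg\psi_1),\qquad Z^i\psi_1\quad(0\leq i<\deg\varphi_1).
\]
Since $D_0$ is monic, the map sending a polynomial $g$ of degree less than $d$ to the coefficients of $Z^{d_0},\ldots,Z^{d_0+d-1}$ in $D_0g$ is unitriangular. So $\pm R$ is also the determinant of these coefficients in the polynomials $Z^iD_0\varphi_1$ and $Z^iD_0\psi_1$. In this determinant all entries are bounded by $e^{O(L)}$. In the first $M-d_0\geq M/2$ columns they are bounded by $e^{-U/2}$. Therefore
\[
\log|R|\leq-MU/4+O(L^2).
\]
Comparing this with \eqref{E-Rlower} and using \eqref{E-par}, we obtain $U=O(N^{t-1}L^2/M)=O(N^tS)$. This contradicts \eqref{E-U}, and Theorem~\ref{T-all} is proved. \qed

\section{Further remarks}

Question~\ref{Q-main} remains open. Proposition~\ref{P-branch} compares several exponent sequences, so it gives no information on a single prescribed one, and Theorem~\ref{T-all} with $r\geq2$ still requires $c_{k+1}$ to exceed a power of $C_k$ infinitely often. In particular, we do not know whether $\sub_L\W(k)$ contains two algebraically independent numbers.

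We also do not know whether ``admissible'' can be dropped. For a point of the right sub-boundary, $q_k$ is a prime plus one. We cannot exclude multiplicative relations involving several such integers, and this is why Lemma~\ref{L-sign} allows only one of them.

\begin{thebibliography}{99}

\bibitem{AD} G. Alkauskas and A. Dubickas, \textit{Prime and composite numbers as integer parts of powers}, Acta Math. Hungar. \textbf{105} (2004), 249--256.

\bibitem{Ax} J. Ax, \textit{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BHP} R. C. Baker, G. Harman, and J. Pintz, \textit{The difference between consecutive primes. II}, Proc. London Math. Soc. (3) \textbf{83} (2001), 532--562.

\bibitem{Besicovitch} A. S. Besicovitch, \textit{On the linear independence of fractional powers of integers}, J. London Math. Soc. \textbf{15} (1940), 3--6.

\bibitem{Bombieri} E. Bombieri, \textit{On $G$-functions}, Recent progress in analytic number theory, Vol. 2, Academic Press, 1981, 1--67.

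\bibitem{Bost} J.-B. Bost, \textit{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001), 161--221.

\bibitem{BM} W. D. Brownawell and D. W. Masser, \textit{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem{Good} I. J. Good, \textit{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem{HBK} D. R. Heath-Brown and S. Konyagin, \textit{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. \textbf{51} (2000), 221--235.

\bibitem{LR} M. Laurent and D. Roy, \textit{Criteria of algebraic independence with multiplicities and interpolation determinants}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1845--1870.

\bibitem{Matomaki} K. Matom\"aki, \textit{Prime-representing functions}, Acta Math. Hungar. \textbf{128} (2010), 307--314.

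\bibitem{Mills} W. H. Mills, \textit{A prime-representing function}, Bull. Amer. Math. Soc. \textbf{53} (1947), 604.

\bibitem{Mordell} L. J. Mordell, \textit{On the linear independence of algebraic numbers}, Pacific J. Math. \textbf{3} (1953), 625--630.

\bibitem{Rosenlicht} M. Rosenlicht, \textit{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.

\bibitem{Saito1} K. Saito, \textit{Mills' constant is irrational}, Mathematika \textbf{71} (2025); arXiv:2404.19461.

\bibitem{Saito2} K. Saito, \textit{Transcendency of variants of Mills' constant}, arXiv:2508.16068.

\bibitem{ST} K. Saito and W. Takeda, \textit{Topological properties and algebraic independence of sets of prime-representing constants}, Mathematika \textbf{68} (2022); arXiv:2112.14383.

\bibitem{Seidenberg} A. Seidenberg, \textit{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

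\bibitem{SV} I. D. Shkredov and I. V. Vyugin, \textit{On additive shifts of multiplicative subgroups}, Sb. Math. \textbf{203} (2012), 844--863.

\end{thebibliography}
\end{document}
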